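# The exact strength of the μν-definition of infinitary rewriting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Endrullis, Hansen, Hendriks, Polonsky and Silva proved that strongly convergent rewriting is a least fixed point of a greatest fixed point. We sharpen their theorem and prove it optimal. Stage γ of the least fixed point is exactly reachability in at most $\omega^{1+\gamma}$ steps, and one extra clause gives the same result for partial-order convergence. For one finite rewrite system, the alternation of fixed points cannot be removed, reachability is $\Sigma^1_2$-complete, and the induction closes on finite terms exactly at $\delta^1_2$. Infinitary confluence and weak normalisation of finite systems are $\Pi^1_3$-complete.

## 1. Introduction

Write $s\twoheadrightarrow t$ if there is a strongly convergent reduction from $s$ to $t$, and $s\to^{\le\alpha}t$ if there is one of length at most $\alpha$. Write $\to_\varepsilon$ for root steps and $;$ for composition of relations. The lifting of a relation $R$ is
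$$\overline R=\{(f(s_1,\dots,s_n),f(t_1,\dots,t_n)) : s_i\mathrel R t_i\text{ for all } i\}\cup \mathrm{Id}.$$
Put $\Theta(R)=(\to\cup\,\overline R)^*$. The main theorem of [6], and of its journal version [7], is
$$\twoheadrightarrow\;=\;\mu R.\,\nu S.\ \Theta(R);\overline S. \tag{1}$$

### Previous results

- Cerda and Saurin [2] extend (1) to λ-terms and non-wellfounded proofs. They index the inductive stages by ordinals and show that a reduction of length γ lies in stage γ. They stress that the index does not correspond to the length.
- Earlier coinductive definitions capture length at most ω [8]. Czajka [3] notes that a second layer gives length at most $\omega^2$.
- The conclusion of [6] asks for an extension to notions of rewriting in which root-active terms become $\bot$ in the limit, as in Bahr's partial-order convergence. For orthogonal systems, Bahr [1] reduces this notion to metric convergence in a Böhm extension.
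- For left-linear systems with finite left-hand sides, reductions compress to length at most ω [10], so the outer μ in (1) is not needed. Ketema [11] showed that no compression property can be recovered for non-left-linear systems.
- The best complexity lower bounds I know are due to Endrullis [5]: $\Sigma^1_1$ for reachability and $\Pi^1_2$ for infinitary weak normalisation.

### New results

We treat two modes of strong convergence: metric (m) and partial-order (p). Define
$$\begin{aligned}
F_{\rm m}(R)&=\nu S.\ \Theta(R);\overline S,\\
F_{\rm p}(R)&=\nu S.\ (\Theta(R);\overline S)\ \cup\ (\mathrm{Act}(R)\times\{\bot\}),\\
\mathrm{Act}(R)&=\nu D.\ \{s : s\mathrel{(\Theta(R);\to_\varepsilon)}t\text{ for some }t\in D\}.
\end{aligned}$$
In either mode, the stages of $\mu F$ are $R_\gamma=F(R_{<\gamma})$, where $R_{<\gamma}=\bigcup_{\delta<\gamma}R_\delta$. In mode m these are the stages of [2].

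**Theorem A.** For every term rewriting system (TRS), in both modes, and for every ordinal γ,
$$R_\gamma\;=\;\to^{\le\omega^{1+\gamma}}.$$
In particular, ${\twoheadrightarrow}=\mu F=R_{<\omega_1}$.

This contains (1), and it answers the question of [6] for strong partial-order convergence.

A TRS is *finite* if it has a finite signature and finitely many rules, all between finite terms. Let $\delta^1_2$ be the least ordinal that is not the type of a $\Delta^1_2$ well-order on a set of natural numbers.

**Theorem B.** There is a finite TRS $\mathcal B$, with exactly one non-left-linear rule, for which the following hold in both modes.

1. Reachability between finite ground terms is $\Sigma^1_2$-complete. For every finite TRS, reachability is $\Sigma^1_2$.
2. The least γ such that $R_{<\gamma}$ contains all reachable pairs of finite terms is $\delta^1_2$. For every finite TRS, this ordinal is at most $\delta^1_2$.
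3. $R_{<\gamma}\subsetneq R_\gamma$ for every $\gamma<\omega_1$.
4. In the fixed-point calculus of Section 5.2, every definition of $\twoheadrightarrow$ contains a greatest fixed point that depends on an enclosing least fixed point.

The calculus in part 4 allows auxiliary relations of any arity and arbitrary analytic relations as primitives. Part 3 is Ketema's phenomenon, expressed in stages by means of Theorem A.

A TRS is *infinitarily confluent* if any two $\twoheadrightarrow$-reducts of a term have a common $\twoheadrightarrow$-reduct. It is *infinitarily weakly normalising* if every term $\twoheadrightarrow$-reduces to a normal form. Both properties range over all terms, including infinite and open ones.

**Theorem C.** In mode m, infinitary confluence and infinitary weak normalisation of finite TRSs are $\Pi^1_3$-complete, already for systems with one non-left-linear rule. Moreover, there is a finite TRS that, provably in ZFC, is infinitarily confluent if and only if every real is constructible.

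Theorems B and C raise the lower bounds of [5] by one level of the analytical hierarchy. They also correct the matching upper bounds asserted there. The argument for those bounds omits the $\Pi^1_1$ condition that the index order of a reduction is well-founded. The bounds remain valid for left-linear systems, by compression.

The proof of Theorem A refines the decomposition at root steps used in [6]. Forcing an infinite evaluation with a rule $f(x,x)\to\cdots$ goes back to [4] and is also used in [5].

## 2. Reductions

Terms may be infinite, symbols have finite arity, and there are countably many variables. As in [6], the left-hand side of a rule is not a variable and contains all variables of the right-hand side. In Theorem A both sides may be infinite.

A *reduction* of length α consists of terms $(t_\beta)_{\beta\le\alpha}$ and steps $t_\beta\to t_{\beta+1}$ at positions $p_\beta$, subject to a condition at each limit ordinal $\lambda\le\alpha$.

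- **Mode m.** As β approaches λ, the terms $t_\beta$ converge to $t_\lambda$ and the depths $|p_\beta|$ tend to infinity.
- **Mode p** [1]. Terms may contain a constant $\bot$ that occurs in no rule, and $t_\lambda=\liminf_{\beta\to\lambda}t_\beta[\bot]_{p_\beta}$.

Explicitly, the second condition says:

> **(L)** A symbol $f\ne\bot$ stands at position $q$ of $t_\lambda$ iff, for some $\beta<\lambda$, it stands at $q$ in $t_\beta$ and no step with index in $[\beta,\lambda)$ is at a prefix of $q$.

We use four elementary facts, valid in both modes.

**(F1)** Reductions can be cut into segments, concatenated, and placed in contexts. An infinite concatenation whose $n$-th part works at depth at least $n$ is a reduction to the metric limit.

**(F2)** A reduction from $f(s_1,\dots,s_n)$ without root steps ends in a term $f(t_1,\dots,t_n)$. Its steps in argument $i$ form a reduction from $s_i$ to $t_i$ that is no longer than the original.

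**(F3)** A reduction with infinitely many root steps exists only in mode p. Its root steps then form a cofinal ω-sequence, and it ends in $\bot$.

**(F4)** Every reduction has countable length.

Facts (F1) and (F2) follow directly from the limit conditions. For (F3), let λ be the supremum of the indices of the first ω root steps. The condition of mode m fails at λ, and in mode p the term $t_\lambda$ is the normal form $\bot$. For (F4), induction on $|q|$, using (F2) and (F3), shows that every reduction has only countably many steps at position $q$.

## 3. Proof of Theorem A

We use induction on γ. Put $\kappa=\omega^{1+\gamma}$, $\Theta=\Theta(R_{<\gamma})$ and $\mathrm{Act}=\mathrm{Act}(R_{<\gamma})$.

The ordinals below κ are closed under finite sums. By Cantor normal form, each of them is a finite sum of copies of $1$ and of ordinals $\omega^{1+\delta}$ with $\delta<\gamma$. This has two consequences.

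**(a)** If $s\mathrel\Theta t$, then there is a reduction from $s$ to $t$ of length less than κ.

Indeed, by the induction hypothesis, each $\overline{R_{<\gamma}}$-step is realised by finitely many reductions of length less than κ, one in each argument.

**(b)** If a reduction from $s$ to $t$ has length less than κ and finitely many root steps, then $s\mathrel\Theta t$.

To see this, cut the reduction at its root steps. Cut each root-free piece into finitely many single steps and segments of lengths $\omega^{1+\delta}$ with $\delta<\gamma$. By (F2) and the induction hypothesis, the ends of such a segment are related by $\overline{R_\delta}$.

**From reductions to stages.** Let $S$ be the relation $\to^{\le\kappa}$. We show that $S$ is a post-fixed point of the operator whose greatest fixed point is $R_\gamma$. Take a reduction from $s$ to $t$ of length at most κ.

Suppose it has finitely many root steps. The part up to and including the last one (empty if there is none) has length less than κ, because κ is a limit. Apply (b) to this part and (F2) to the rest. This gives $s\mathrel{(\Theta;\overline S)}t$.

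Otherwise we are in mode p and $t=\bot$, by (F3). List $s$ and the terms immediately after the root steps. By (b), each is related to the next by $\Theta;\to_\varepsilon$. Hence $s\in\mathrm{Act}$.

Thus $S\subseteq R_\gamma$. In particular, $R_\gamma$ is reflexive.

**From stages to reductions.** Let $s\mathrel{R_\gamma}t$. Starting from $s$, we build a reduction in rounds $n=0,1,\dots$. Some positions at which $t$ has $\bot$ will be declared *active*. Before round $n$, the current term satisfies this invariant:

- Every active position has depth less than $n$ and holds a subterm in Act.
- Every other position of $t$ of depth less than $n$ holds the same symbol as in $t$.
- Every position $q$ of $t$ of depth $n$ holds a subterm that is $R_\gamma$-related to $t|_q$.

In round $n$, unfold the fixed point at each of the finitely many positions $q$ of $t$ of depth $n$.

If the clause $\Theta;\overline{R_\gamma}$ applies, use (a) to reduce the subterm at $q$ to some $u$ with $u\mathrel{\overline{R_\gamma}}t|_q$. Then $u$ and $t|_q$ have the same root symbol and $R_\gamma$-related arguments; in the identity case this uses reflexivity. If that clause does not apply, then $t|_q=\bot$ and the subterm lies in Act, and we declare $q$ active.

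To finish the round, perform one block $\Theta;\to_\varepsilon$ at each active position, staying inside Act. The invariant is preserved.

Each round has length less than κ, so the total length is at most κ. If only finitely many rounds are nonempty, then no position is active and the last term is $t$. Suppose infinitely many rounds are nonempty.

In mode m no position is active, round $n$ works at depth at least $n$, and the limit is $t$.

In mode p, a position $q$ of $t$ that never becomes active holds the correct symbol after round $|q|$. No later step is at a prefix of $q$, since active positions are leaves of $t$. Active positions are rewritten cofinally often. By (L), the limit is $t$.

This proves $R_\gamma={\to^{\le\kappa}}$. The last assertion of the theorem follows from (F4). ∎

*Remark.* The paper [6] also uses the variant of (1) with $\to_\varepsilon$ in place of $\to$. Its stages $R'_\gamma$ satisfy $R'_\gamma\subseteq R_\gamma\subseteq R'_{1+\gamma}$, because ${\to}\subseteq R'_0$. So it has the same least fixed point.

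## 4. A finite system that tests well-foundedness

### 4.1 Trees and their codes

Let $\Phi_e$ be the $e$-th Turing machine with oracles $X,Y\in2^\omega$ and $f\in\omega^\omega$. Define a tree $T_e^{X,Y}\subseteq\omega^{<\omega}$ as follows. A sequence σ of length $n$ lies *outside* the tree iff $\Phi_e$ halts within $n$ steps using only the oracle values $X{\restriction}n$, $Y{\restriction}n$ and σ. Put
$$P_e=\{X\in 2^\omega : T_e^{X,Y}\text{ is well-founded for some }Y\}.$$

We use the following classical facts [9, 12]. Pointclasses are lightface, except for "analytic". Completeness refers to many-one reductions.

**(D1)** (Kleene normal form.) The sets $P_e$ are exactly the $\Sigma^1_2$ subsets of $2^\omega$, and an index can be computed from a definition. Hence $\{e:P_e\neq\emptyset\}$ is $\Sigma^1_2$-complete, and $\{e:P_e=2^\omega\}$ is $\Pi^1_3$-complete.

**(D2)** The set of codes of well-founded relations on ω is not analytic.

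**(D3)** (Novikov–Kondô–Addison.) Every nonempty $\Pi^1_1$ set of reals has a $\Delta^1_2$ member.

**(D4)** The set of constructible elements of $2^\omega$ is $\Sigma^1_2$.

We also need one observation.

**(D5)** If a total oracle machine decides a tree $T^{X,Y}$, then for some $e$ the tree $T_e^{X,Y}$ always contains $T^{X,Y}$ and has the same infinite branches.

For this, let $\Phi_e$ search for an $n$ with $f{\restriction}n\notin T^{X,Y}$.

Fix $e,X,Y$. Call $\sigma\in\omega^{<\omega}$ *founded* if no infinite branch of $T_e^{X,Y}$ extends it. For founded σ, put $\mathrm{rk}(\sigma)=0$ if σ is outside the tree, and $\mathrm{rk}(\sigma)=\sup_k(\mathrm{rk}(\sigma k)+1)$ otherwise. The rank of a well-founded tree is the rank of the empty sequence $\langle\rangle$.

Code the sequences by binary words:
$$u_{\langle\rangle}=0^e,\qquad u_{\sigma k}=1\,0^k\,1\,X(n)\,Y(n)\,u_\sigma\quad\text{where } n=|\sigma|.$$
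Reading $u_\sigma$ from the left recovers $e$, σ, $X{\restriction}|\sigma|$ and $Y{\restriction}|\sigma|$. So a single algorithm decides from $u_\sigma$ whether $\sigma\notin T_e^{X,Y}$.

Treat $0$ and $1$ as unary symbols, and omit brackets after unary symbols when convenient. A finite word $w$ used as a term means $w(\mathsf{nil})$. An infinite word $X$ is an infinite term, called a *stream*. We write $X^{(n)}$ for $X$ without its first $n$ letters.

Implement the algorithm by a halting deterministic two-stack machine with binary stacks. This gives finitely many left-linear *machine rules*. They have the form $q(l_1,l_2)\to q'(r_1,r_2)$, with arguments built from $0$, $1$, $\mathsf{nil}$ and variables, except for one rule $q_{\rm acc}(x,y)\to\mathsf{yes}(\mathsf{nil})$. The run from $q_0(u_\sigma,\mathsf{nil})$ reaches $\mathsf{yes}(\mathsf{nil})$ iff $\sigma\notin T_e^{X,Y}$.

### 4.2 The system $\mathcal B$

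The system $\mathcal B$ consists of the machine rules and, for $i,j\in\{0,1\}$, the following rules.
$$\begin{array}{ll}
\text{(B1)}&\mathsf{eq}(y,y)\to\mathsf{yes}(y)\\
\text{(B2)}&\mathsf g\to i\,\mathsf g,\qquad \mathsf h\to i\,\mathsf h,\qquad \mathsf r\to\mathsf c\,\mathsf r\\
\text{(B3)}&\mathsf{go}(\mathsf{yes}(x),\mathsf{yes}(y),u)\to\mathsf W(x,y,u)\\
\text{(B4)}&\mathsf W(x,y,u)\to q_0(u,\mathsf{nil})\\
\text{(B5)}&\mathsf W(ix,jy,u)\to\mathsf{eq}(\mathsf K(\mathsf{yes}(\mathsf{nil}),x,y,1iju),\ \mathsf r)\\
\text{(B6)}&\mathsf K(\mathsf{yes}(z),x,y,u)\to\mathsf c\,\mathsf K(\mathsf W(x,y,1u),x,y,0u)\\
\text{(B7)}&\mathsf{out}(\mathsf{yes}(z))\to\mathsf{nil}
\end{array}$$
Only (B1) is not left-linear. A reduction is *successful* if it ends in a term with root $\mathsf{yes}$. A term *succeeds* if it has a successful reduction. The next two lemmas hold in both modes.

**Lemma 1.** Fix $e,X,Y$, and let $W_\sigma=\mathsf W(X^{(n)},Y^{(n)},u_\sigma)$ with $n=|\sigma|$. Then $W_\sigma$ succeeds iff σ is founded. Every successful reduction from $W_\sigma$ has length at least $\mathrm{rk}(\sigma)$.

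*Proof.* Put $b_0=\mathsf{yes}(\mathsf{nil})$, $b_{k+1}=W_{\sigma k}$, and
$$K_k=\mathsf K\big(b_k,\ X^{(n+1)},\ Y^{(n+1)},\ 0^k\,1\,X(n)\,Y(n)\,u_\sigma\big).$$
Rule (B5) takes $W_\sigma$ to $\mathsf{eq}(K_0,\mathsf r)$. Once the first argument of $K_k$ has root $\mathsf{yes}$, rule (B6) produces $\mathsf c\,K_{k+1}$.

Suppose σ is founded, and use induction on its rank. If σ is outside the tree, apply (B4) and run the machine. Otherwise every $b_k$ succeeds, so $K_k\twoheadrightarrow\mathsf c\,K_{k+1}$ for all $k$. By (F1), $K_0\twoheadrightarrow\mathsf c^\omega$. Also $\mathsf r\twoheadrightarrow\mathsf c^\omega$, so (B1) applies.

For the converse and the bound, use induction on the length α of a successful reduction, for all σ at once. The arguments of $W_\sigma$ are normal forms, so the first step is (B4) or (B5). If it is (B4), the machine accepts, so σ is outside the tree and has rank 0.

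If it is (B5), there must be another root step, and the next one is (B1). By (F2), $K_0$ reduces to a reduct of $\mathsf r$ in some number $\beta<\alpha$ of steps. The reducts of $\mathsf r$ are the terms $\mathsf c^l\,\mathsf r$ and $\mathsf c^\omega$, and none contains $\mathsf K$.

A reduction of length at most β from $K_k$ to a $\mathsf K$-free term must contain the root step (B6). It has no root step afterwards, because no rule applies at $\mathsf c$. By (F2), $b_k$ succeeds in at most β steps, and $K_{k+1}$ reaches a $\mathsf K$-free term in at most β steps.

By induction on $k$, every $W_{\sigma k}$ therefore succeeds in at most β steps. So every $\sigma k$ is founded and has rank at most β. Hence σ is founded and $\mathrm{rk}(\sigma)\le\beta+1\le\alpha$. ∎

Define
$$G=\mathsf{eq}(\mathsf g,\mathsf h),\qquad a_e(X)=\mathsf{go}(\mathsf{yes}(X),G,0^e),\qquad s_e=\mathsf{out}(\mathsf{go}(G,G,0^e)).$$
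The term $s_e$ is finite and ground.

**Lemma 2.**

1. The term $a_e(X)$ succeeds iff $X\in P_e$. A successful reduction has length at least the rank of some well-founded $T_e^{X,Y}$.
2. We have $s_e\twoheadrightarrow\mathsf{nil}$ iff $P_e\ne\emptyset$. Such a reduction has length at least the rank of a well-founded $T_e^{X,Y}$, for some $X$ and $Y$.

*Proof.* The reducts of $\mathsf g$ are the streams and the terms $w\,\mathsf g$ with $w$ a finite binary word, and likewise for $\mathsf h$. So their common reducts are exactly the streams. Hence the reducts of $G$ with root $\mathsf{yes}$ are exactly the terms $\mathsf{yes}(Y)$ with $Y\in2^\omega$.

It follows that the possible results of the first root step from $a_e(X)$ are exactly the terms $\mathsf W(X,Y,0^e)$. For $\mathsf{go}(G,G,0^e)$ the same holds with $X$ arbitrary. Finally, $\mathsf{out}(t)$ reaches $\mathsf{nil}$ iff $t$ succeeds, and by (F2) it cannot do so in fewer steps than $t$ needs. Now apply Lemma 1 to $\sigma=\langle\rangle$. ∎

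## 5. Proof of Theorem B

### 5.1 Complexity and closure ordinals

**Part 1.** By (F4), a reduction in a finite TRS can be coded by a real. The code gives a linear order on a subset of ω, with terms and steps attached to its elements. Correctness of the end points, the steps and the limits is arithmetical. Well-foundedness of the order is $\Pi^1_1$. So the codes of reductions from $s$ to $t$ form a $\Pi^1_1$ set, uniformly in $s$, $t$ and the TRS, and $\twoheadrightarrow$ is $\Sigma^1_2$.

Hardness for $\mathcal B$ follows from Lemma 2(2) and (D1).

**Part 2.** Let $s\twoheadrightarrow t$ in a finite TRS, with $s$ and $t$ finite. By (D3), some reduction from $s$ to $t$ has a $\Delta^1_2$ code, and hence a length $\alpha<\delta^1_2$. Since $\alpha\le\omega^{1+\alpha}$, Theorem A gives $s\mathrel{R_\alpha}t$.

For the lower bound, let $D^X$ be the tree of finite descending sequences of the relation coded by $X$. This tree is well-founded iff the relation is. If $X$ codes a well-order, the rank of $D^X$ is at least its order type.

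Let $\gamma<\delta^1_2$. Using Cantor normal forms, a well-order of type $\omega^{1+\gamma}+1$ can be computed from one of type γ. So it has a $\Delta^1_2$ code $X_0$. Choose $\Sigma^1_2$ formulas $\varphi_i(n)$ expressing $X_0(n)=i$. Then
$$X=X_0\iff\forall n\,\big[(X(n)=0\wedge\varphi_0(n))\vee(X(n)=1\wedge\varphi_1(n))\big].$$
The right-hand side is $\Sigma^1_2$, so $\{X_0\}=P_d$ for some $d$.

Join $T_d^{X,Y}$ and $D^X$ under a new root, and apply (D5) to obtain an index $e$. Then $P_e=\{X_0\}$, and every well-founded $T_e^{X,Y}$ has rank greater than $\omega^{1+\gamma}$. By Lemma 2(2) and Theorem A, the pair $(s_e,\mathsf{nil})$ lies in $\twoheadrightarrow$ but not in $R_\gamma$.

**Part 3.** Apply (D5) to $D^X$ alone, obtaining an index $e$. By Lemma 2(1),
$$\mathsf{out}(a_e(X))\twoheadrightarrow\mathsf{nil}\iff X\text{ codes a well-founded relation}. \tag{2}$$
By the same lemma, the lengths required here are unbounded in $\omega_1$. If $R_{<\gamma}=R_\gamma$, then $R_\gamma$ is a fixed point of $F$ and so equals $\twoheadrightarrow$. For countable γ this contradicts Theorem A.

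### 5.2 The alternation is necessary

The terms over a finite signature form a Polish space. *Expressions* denote relations of finite arity on this space. They are built from relation variables and constants for arbitrary analytic relations. The operations are union, intersection, Cartesian product, permutation and projection of coordinates, and the binders μ and ν. All expressions are monotone in their variables.

This calculus expresses converse, composition, lifting and reflexive-transitive closure. For a finite TRS it therefore contains $\mu F_{\rm m}$, $\mu F_{\rm p}$, and the definitions of bi-infinite rewriting and infinitary equality in [6].

An expression has a *μν-alternation* if it has a subexpression $\mu R.E$ such that $R$ occurs free in a subexpression $\nu S.E'$ of $E$. The opposite dependency, of an inner μ on an outer ν, is not restricted.

**Lemma 3.** A closed expression without μν-alternation denotes an analytic relation.

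*Proof.* We prove three properties by induction on expressions $E(\vec R)$ without μν-alternation.

- **(i)** $E$ preserves unions of increasing ω-chains, jointly in those free variables that do not occur in any ν-subexpression.
- **(ii)** If $a\in E(\vec R)$, then $a\in E(\vec C)$ for some countable relations $\vec C\subseteq\vec R$.
- **(iii)** If the relations $\vec R_z$ are the sections of analytic sets, with $z$ ranging over a Polish space, then $\{(z,a):a\in E(\vec R_z)\}$ is analytic.

Variables and constants have these properties, and the operations other than μ and ν preserve them.

Consider $\mu R.E$. By assumption, (i) applies to $R$. So the fixed point is the union of the finite iterates of $E$ from $\emptyset$. Properties (i)–(iii) pass to each iterate, and then to this countable union.

Consider $N=\nu S.E(\vec R,S)$. Property (i) is vacuous. We claim that
$$a\in N\iff\exists(a_k)_{k<\omega}\ \Big[a_0=a\ \wedge\ \forall n\ \ a_n\in E\big(\vec R,\{a_k:k<\omega\}\big)\Big]. \tag{3}$$
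The direction from right to left is coinduction. Conversely, by (ii) for $E$, each element of $N=E(\vec R,N)$ lies in $E(\vec R,C)$ for some countable $C\subseteq N$. Start with $\{a\}$, add such a set $C$ for each element present, and repeat ω times. The result is a countable post-fixed point containing $a$. This proves (3).

Property (ii) for $N$ follows by applying (ii) for $E$ to each $a_n$. For (iii), apply (iii) for $E$ with the parameter $(z,(a_k)_k)$, noting that membership in $\{a_k:k<\omega\}$ is Borel. Analytic sets are closed under continuous preimages, countable intersections and projections. So the right-hand side of (3) is analytic. ∎

**Part 4.** The map $X\mapsto(\mathsf{out}(a_e(X)),\mathsf{nil})$ in (2) is continuous. By (D2), the relation $\twoheadrightarrow$ of $\mathcal B$ is not analytic. By Lemma 3, every closed expression defining it has a μν-alternation. This completes the proof of Theorem B. ∎

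## 6. Proof of Theorem C

We work in mode m. Reachability is uniformly $\Sigma^1_2$, and being a normal form is arithmetical. So confluence and weak normalisation are both $\Pi^1_3$.

For hardness, we reduce the question whether $P_e=2^\omega$. Replace $P_e$ by the $\Sigma^1_2$ set $\{X: wX\in P_e\text{ for all finite }w\}$. This is effective and does not change the answer. So we may assume
$$X\notin P_e\ \Longrightarrow\ X^{(n)}\notin P_e\ \text{ for all }n. \tag{4}$$

### 6.1 Weak normalisation

Call a symbol *defined* if it is the root of a left-hand side of $\mathcal B$. For each defined symbol $f$, add to $\mathcal B$ a fresh constant $\dagger_f$ and the rule $f(x_1,\dots,x_n)\to\dagger_f$. Add also
$$\text{(H1)}\ \ \mathsf H(ix,b)\to\mathsf H(x,a_e(x)),\qquad\quad\text{(H2)}\ \ \mathsf H(x,\mathsf{yes}(z))\to\mathsf{nil}.$$

Lemmas 1 and 2 remain true with the same proofs. A successful reduction has no †-step at the root. The new reducts $w\,\dagger_{\mathsf g}$ and $w\,\dagger_{\mathsf h}$ give no new common reduct of $\mathsf g$ and $\mathsf h$. In Lemma 1, read "$\mathsf K$-free" as "containing neither $\mathsf K$ nor $\dagger_{\mathsf K}$".

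Suppose $X\notin P_e$. We claim that every reduct of $\mathsf H(X,\mathsf{nil})$ has the form $\mathsf H(X^{(n)},b)$, where $b$ is a reduct of $\mathsf{nil}$ or of $a_e(X^{(n)})$. This follows by induction on the number of root steps, since (H2) never applies by (4) and Lemma 2. Every such term is an (H1)-redex, so $\mathsf H(X,\mathsf{nil})$ has no normal form.

Suppose $P_e=2^\omega$. We assign to each term $t$ a reduct $t^\circ$.

- If $t$ has a defined root $f$, let $t^\circ=\dagger_f$.
- If $t=\mathsf H(a,b)$ and $b$ has root $\mathsf{yes}$ or $a$ is a stream, let $t^\circ=\mathsf{nil}$. In the stream case, this is a reduct by (H1), Lemma 2 and (H2).
- If $t$ is any other term $\mathsf H(a,b)$, apply (H1) at the root as often as possible, which is finitely often. In the result $t^\circ=\mathsf H(a',b')$, the root of $a'$ is not $0$ or $1$, and the root of $b'$ is not $\mathsf{yes}$.
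- Otherwise, let $t^\circ=t$.

Apply this operation at the root, then at all positions of depth 1, and so on. By (F1) this is a reduction. Its limit contains no defined symbol. The root of $t^\circ$ is $0$, $1$ or $\mathsf{yes}$ only when $t$ has the same root, so the limit has no $\mathsf H$-redex either. It is therefore a normal form.

Thus the system is infinitarily weakly normalising iff $P_e=2^\omega$.

### 6.2 Confluence

Here all terms must be confluent when $P_e=2^\omega$, including open and malformed ones. We make malformed terms collapse to a constant $\star$. We also make each infinite test move along the input stream, in a way that can be undone at every finite stage.

The system $\mathcal C_e$ has three classes of symbols:

- *data* symbols $0,1,\mathsf{nil}$;
- *track* symbols $\underline0,\underline1,\mathsf U,\mathsf Z,\mathsf V,\mathsf J$;
- *auxiliary* symbols $\star,\mathsf{eq},\mathsf{yes},\mathsf g,\mathsf h,\hat0,\hat1,\mathsf Q,\mathsf W$ and the machine states.

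Underlined and hatted bits are unary, and both notations extend to words. A pair $(f,f')$ of function symbols is a *clash* in either of two cases:

- $f\in\{\underline0,\underline1\}$ and $f'$ is not a track symbol;
- $f\in\{0,1,\mathsf U,\mathsf Z,\mathsf V,\mathsf J\}$ and $f'$ is not a data symbol.

The rules are the machine rules, (B1), (B4), and the following.
$$\begin{array}{ll}
\text{(C1)}&\mathsf g\to\hat\imath\,\mathsf g,\qquad\mathsf h\to\hat\imath\,\mathsf h\\
\text{(C2)}&\mathsf Q(x,\mathsf{yes}(y))\to\mathsf W(x,y,0^e)\\
\text{(C3)}&\mathsf W(ix,\hat\jmath\,y,u)\to\mathsf{eq}(\mathsf J(x,\mathsf{yes}(\mathsf{nil}),x,y,1iju),\ \mathsf U(x))\\[1ex]
\text{(T1)}&\mathsf U(iv)\to\underline i\,\mathsf U(v)\\
\text{(T2)}&\mathsf J(iv,\mathsf{yes}(z),x,y,u)\to\underline i\,\mathsf J(v,\mathsf W(x,y,1u),x,y,0u)\\
\text{(T3)}&\mathsf V(iv,\mathsf{yes}(z))\to\underline i\,\mathsf V(v,\mathsf{yes}(z))\\
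\text{(T4)}&\mathsf J(v,b,x,y,u)\to\mathsf Z(v),\qquad\mathsf V(v,b)\to\mathsf Z(v)\\
\text{(T5)}&\underline i\,\mathsf Z(v)\to\mathsf Z(iv)\\
\text{(T6)}&\mathsf Z(v)\to\mathsf V(v,\mathsf Q(v,G))\\[1ex]
\text{(E1)}&f(\vec x)\to\star\quad\text{for each auxiliary }f\ne\star\\
\text{(E2)}&f(f'(\vec y),\vec x)\to\star\quad\text{for each clash }(f,f')
\end{array}$$
The variables in (E1) and (E2) are distinct, so (B1) is again the only non-left-linear rule.

The *spine* of a term is its path through first arguments. A term has a *defect at level 0* if its root is auxiliary. It has a *defect at level* $k\ge1$ if its spine symbols at depths $k-1$ and $k$ clash.

We use repeatedly that a topologically closed set of terms that is preserved by single steps is preserved by $\twoheadrightarrow$.

**Lemma 4.** Every reduct of a term with a defect reduces to $\star$.

*Proof.* A term with a defect reduces to $\star$: use (E1) for level 0, and otherwise use (E2) repeatedly, moving up the spine. The terms with a defect at level at most $n$ form a closed set. So it suffices to show that, if the first defect is at level $k$, then every step leaves a defect at level at most $k$.

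A step off the spine, or at spine depth greater than $k$, does not affect the defect. A step at spine depth $k$ replaces the symbol there by $\star$ or by a symbol of the same class, so the defect remains.

The spine symbols at depths less than $k$ are not auxiliary. So a step there uses (E2) or one of (T1)–(T6). Rule (E2) creates a defect at a smaller level. In each of (T1)–(T6), both sides have clash-free spines that end in $v$ at the same depth, directly below a symbol that requires data. The defect therefore lies at or inside the instance of $v$, and it remains at level $k$. ∎

A *data term* is a stream, or a finite binary word followed by $\mathsf{nil}$ or a variable. Every term without a defect has one of the following forms, where $w$ is a finite word and $d$ is a data term.

1. A data term, an underlined stream $\underline X$, or $\underline w\,x$ with $x$ a variable. These are normal forms.
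2. A term $\underline w\,\mathsf U(d)$. It has a single maximal reduction, by (T1), so any two of its reducts are joinable.
3. A term $\underline w\,M(d,\dots)$ with $M\in\{\mathsf Z,\mathsf V,\mathsf J\}$. We call it a *marker term*, with *marker* $M$ and *content* $wd$.

A step takes a marker term to a marker term with the same content. The marker terms with a given finite content form a closed set. Those whose content is a stream $X$ form a closed set together with the normal form $\underline X$. Using also (T4) and (T5), we obtain:

> **(M)** Every reduct of a marker term with content $c$ is a marker term with content $c$ or, if $c$ is a stream, possibly $\underline c$. Every marker term with content $c$ reduces to $\mathsf Z(c)$.

**Lemma 5.** If $P_e=2^\omega$, then $\mathcal C_e$ is infinitarily confluent.

*Proof.* By Lemma 4, the list above and (M), it suffices to show $\mathsf Z(X)\twoheadrightarrow\underline X$ for every stream $X$. Choose $Y$ such that $T_e^{X,Y}$ is well-founded.

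We show by induction on $\mathrm{rk}(\sigma)$ that $\mathsf W(X^{(n)},\hat Y^{(n)},u_\sigma)$ succeeds, where $n=|\sigma|$. Outside the tree, use (B4). Inside the tree, use (C3). Rule (T2) then generates the $\mathsf W$-terms for $\sigma0,\sigma1,\dots$ in turn, and each of them succeeds. So both arguments of $\mathsf{eq}$ reduce to $\underline{X^{(n+1)}}$, and (B1) applies.

Since $G\twoheadrightarrow\mathsf{yes}(\hat Y)$, the term $\mathsf Q(X,G)$ succeeds. Now apply (T6), reduce $\mathsf Q(X,G)$ successfully, and apply (T3) ω times. ∎

For the converse we analyse reductions from a marker term with content $X$ to $\underline X$. Steps off the spine, and their limits, leave the spine unchanged. So such a reduction has infinitely many steps on the spine. Call the first ω of them its *moves*. Their depths tend to infinity, by strong convergence. Between consecutive moves the marker stays in place, and (F2) applies to its arguments.

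**Lemma 6.** Consider a reduction of length β to $\underline X$ from a marker term with content $X$ and marker $\mathsf J$ or $\mathsf Z$. Either all its moves are (T2), or some $\mathsf Q(X^{(l)},G)$ succeeds in at most β steps.

*Proof.* Suppose some move is not (T2). After that move the marker is never $\mathsf J$ again. Since the depths of the moves tend to infinity, some move is (T3).

The marker $\mathsf V$ is produced only by (T3) and (T6). So the move immediately before the first (T3) is (T6). It creates a second argument $\mathsf Q(X^{(l)},G)$, which must succeed before (T3) applies. ∎

**Lemma 7.** If $X\notin P_e$, then $\mathsf Q(X,G)$ does not succeed.

*Proof.* Write $y\sqsubseteq Y$ if $y=\hat Y$, or if $y=\hat w\,\star$ for a finite prefix $w$ of $Y$. For fixed $Y$, these terms are preserved by reduction. The reducts of $\mathsf g$ have the forms $\hat w\,\mathsf g$, $\hat w\,\star$ and $\hat Y$, and likewise for $\mathsf h$. Hence $G\twoheadrightarrow\mathsf{yes}(y)$ implies $y\sqsubseteq Y$ for some $Y$.

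Call the following terms *false*, for all $X\notin P_e$ and all $Y$:

- the term $\mathsf Q(X,G)$;
- the terms $\mathsf W(X^{(n)},y,u_\sigma)$, where $n=|\sigma|$, $y\sqsubseteq Y^{(n)}$, and σ is not founded in $T_e^{X,Y}$.

Suppose some false term succeeds. Among all successful reductions from false terms, choose one of least length α. It has no (E1)-step at the root, because $\star$ is a normal form.

If it starts from $\mathsf Q(X,G)$, its first root step is (C2). This produces $\mathsf W(X,y,0^e)$ with $y\sqsubseteq Y$ for some $Y$. That term is false, because $X\notin P_e$. Passing to a suffix, we may assume that the reduction starts from a false term $\mathsf W(X^{(n)},y,u_\sigma)$.

Before the first root step only $y$ can change, and it stays $\sqsubseteq Y^{(n)}$. That step cannot be (B4), because σ lies in the tree and the machine would not accept. So it is (C3), and the next root step is (B1).

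By (M), the only possible common reduct of the two arguments of $\mathsf{eq}$ is $\underline{X^{(n+1)}}$. By (F2), the $\mathsf J$-term created by (C3) reaches it in some number $\beta<\alpha$ of steps. Apply Lemma 6 to this reduction.

Suppose all its moves are (T2). Then move $k$, counted from 0, creates $\mathsf W(X^{(n+1)},y_k,u_{\sigma k})$ with $y_k\sqsubseteq Y^{(n+1)}$. This term succeeds before move $k+1$, in at most β steps. Some $\sigma k$ is not founded, and for that $k$ the term is false.

Otherwise some $\mathsf Q(X^{(l)},G)$ succeeds in at most β steps, and this term is false by (4).

Both cases contradict the minimality of α. ∎

Now suppose $X\notin P_e$. The term $\mathsf V(X,\mathsf{yes}(\mathsf{nil}))$ reduces to the normal form $\underline X$ by (T3), and to $\mathsf Z(X)$ by (T4). The first move of a reduction from $\mathsf Z(X)$ to $\underline X$ would be (T6), so Lemmas 6 and 7, together with (4), exclude such a reduction. Hence $\mathcal C_e$ is not infinitarily confluent. With Lemma 5 we conclude:
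$$\mathcal C_e\text{ is infinitarily confluent}\iff P_e=2^\omega .$$
By (D1), infinitary confluence is $\Pi^1_3$-hard.

Finally, by (D4) there is an index $e$ for which ZFC proves that $P_e$ is the set of constructible elements of $2^\omega$. This set satisfies (4). So $\mathcal C_e$ is infinitarily confluent iff every real is constructible. This completes the proof of Theorem C. ∎

This last system is infinitarily confluent in Gödel's $L$, and it ceases to be so when a Cohen real is added. No left-linear finite TRS behaves in this way. By compression its infinitary confluence is a $\Pi^1_2$ statement, and by Shoenfield's absoluteness theorem [9] forcing cannot change such a statement.

## References

1. P. Bahr. Partial order infinitary term rewriting. *Logical Methods in Computer Science* 10(2:6), 2014.
2. R. Cerda and A. Saurin. Compression for coinductive rewriting and the cut-elimination of non-wellfounded proofs. *MFCS 2026*, LIPIcs 386. arXiv:2510.08420.
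3. Ł. Czajka. An operational interpretation of coinductive types. *Logical Methods in Computer Science* 16(1:11), 2020.
4. N. Dershowitz, S. Kaplan and D. A. Plaisted. Rewrite, rewrite, rewrite, rewrite, rewrite, …. *Theoretical Computer Science* 83(1):71–96, 1991.
5. J. Endrullis. Levels of undecidability in infinitary rewriting: normalization and reachability. arXiv:1003.1057, 2010.
6. J. Endrullis, H. H. Hansen, D. Hendriks, A. Polonsky and A. Silva. A coinductive framework for infinitary rewriting and equational reasoning. *RTA 2015*. Extended version: arXiv:1505.01128.
7. J. Endrullis, H. H. Hansen, D. Hendriks, A. Polonsky and A. Silva. Coinductive foundations of infinitary rewriting and infinitary equational logic. *Logical Methods in Computer Science* 14(1:3), 2018.
8. J. Endrullis and A. Polonsky. Infinitary rewriting coinductively. *TYPES 2011*, LIPIcs 19:16–27, 2013.
9. T. Jech. *Set Theory*, third edition. Springer, 2003.
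10. J. R. Kennaway, J. W. Klop, M. R. Sleep and F.-J. de Vries. Transfinite reductions in orthogonal term rewriting systems. *Information and Computation* 119(1):18–38, 1995.
11. J. Ketema. Reinterpreting compression in infinitary rewriting. *RTA 2012*, LIPIcs 15:209–224.
12. Y. N. Moschovakis. *Descriptive Set Theory*, second edition. American Mathematical Society, 2009.
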